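\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}_1}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{On the extremes of diffusive games: optimal total variation rates,
pointwise gradient estimates and the Gumbel law}
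\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the closed-loop Nash equilibrium of an $N$-player diffusive game whose
Master equation has a classical solution. For all $1\le k\le N$, the $k$ largest
states at a given time are within total variation distance
$O(\sqrt{(k/N)\log(eN/k)})$ of the $k$ largest among $N$ independent copies of the
Mean-Field state. Under the hypotheses of Bayraktar and Kolliopoulos, who proved
weak convergence for fixed $k$, the bound improves to $O((k/N)\log(eN/k))$. Both
rates are attained. In particular, every limit theorem for the top $o(N)$ order
statistics of an independent sample passes to the game. Their $L^\infty$ estimate
is shown to hold player by player and without its additional hypotheses. Finally,
they suggested that the Mean-Field state may always be in the Gumbel domain of
attraction. We show that this can fail for a sub-Gaussian initial law, and that it
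is true whenever the initial law has all square-exponential moments.
\end{abstract}

\section{Introduction}
This paper determines how close the $k$ largest states of a large Stochastic
Differential Game in equilibrium are to the $k$ largest values of an independent
sample, for every $k$, and it identifies their limit law. The game is the one
considered by Bayraktar and Kolliopoulos \cite{BK}. Player $i\in\{1,\dots,N\}$
chooses a feedback control $v^i$ with values in $V\subset\R$, her state follows
\[
dX^i_t=b(X^i_t,\mu^N_t,v^i_t)\,dt+\sigma\,dW^i_t,\qquad
\mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\]
and she minimizes $\E[\int_0^Tf(X^i_t,\mu^N_t,v^i_t)\,dt+g(X^i_T,\mu^N_T)]$. Here
$\sigma>0$ is constant, and the initial states are i.i.d.\ with law $\mu_0$ and
independent of the independent Brownian motions $W^i$. The measure arguments range
over the space $\mathcal P$ of probability measures on $\R$ with a finite mean,
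with the Wasserstein metric $\W$.

Let $\hat v(x,m,y)$ minimize $v\mapsto b(x,m,v)y+f(x,m,v)$, and let
$\hat b(x,m,y)$ and $\hat f(x,m,y)$ be the values of $b$ and $f$ at $\hat v$. For
$\x\in\R^N$ write $\mu_\x=N^{-1}\sum_j\delta_{x_j}$ and
$\partial_j=\partial/\partial x_j$. The value functions in equilibrium solve the
Nash system
\begin{equation}\label{nashpde}
\partial_tU^{i,N}+\frac{\sigma^2}{2}\sum_j\partial_j^2U^{i,N}
+\sum_j\hat b(x_j,\mu_\x,\partial_jU^{j,N})\,\partial_jU^{i,N}
+\hat f(x_i,\mu_\x,\partial_iU^{i,N})=0,
\end{equation}
with $U^{i,N}(T,\x)=g(x_i,\mu_\x)$. From now on $X=(X^1,\dots,X^N)$ denotes the
Nash states:
\begin{equation}\label{nash}
dX^i_t=\hat b\big(X^i_t,\mu^N_t,\partial_iU^{i,N}(t,X_t)\big)\,dt+\sigma\,dW^i_t .
\end{equation}
The limit $N\to\infty$ is described by the Master equation \cite{CDLL}
\begin{equation}\label{master}
U_t+\frac{\sigma^2}{2}U_{xx}+BU_x+\hat f(x,m,U_x)
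+\int_\R\Big(B(t,z,m)U_m(t,x,m,z)+\frac{\sigma^2}{2}U_{mz}(t,x,m,z)\Big)m(dz)=0,
\end{equation}
where $U(T,\cdot)=g$, $U_m$ is the intrinsic derivative, and
$B(t,x,m):=\hat b(x,m,U_x(t,x,m))$. The Mean-Field states are the i.i.d.\
processes
\begin{equation}\label{mkv}
d\bar X^i_t=B(t,\bar X^i_t,\mu_t)\,dt+\sigma\,dW^i_t,\qquad
\bar X^i_0=X^i_0,\qquad \mu_t=\mathrm{Law}(\bar X^i_t).
\end{equation}
The drift in \eqref{nash} differs from a classical Mean-Field drift by
\begin{equation}\label{eps}
\eps^i(t,\x):=\hat b\big(x_i,\mu_\x,\partial_iU^{i,N}(t,\x)\big)-B(t,x_i,\mu_\x).
\end{equation}

Following \cite{CDLL}, Delarue, Lacker and Ramanan \cite{DLR1,DLR2} proved that
\begin{equation}\label{dlr}
\E\int_0^T\sum_i|\eps^i(t,X_t)|^2\,dt\le\frac CN,
\end{equation}
and deduced a Central Limit Theorem and Large Deviation Principles. Two results
were added in \cite{BK}. The first, \cite[Theorem 2.7]{BK}, is the almost sure
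bound $\sum_i|\eps^i|^2\le C/N$. It assumes third derivatives of $U$ and
$U^{i,N}$, and a bound on $\partial_iU^{i,N}$ that is uniform in $N$. The second,
\cite[Theorem 2.9]{BK}, concerns the $k$ largest Nash states for fixed $k$. If
$\mu_0$ is sub-Gaussian, $B$ is smooth in $m$, and $\mu_t$ is assumed to lie in an
extreme value domain of attraction, then after normalization they have the same
weak limit as the $k$ largest Mean-Field states. This rests on the work of
Kolliopoulos, Larsson and Zhang \cite{KLZ1,KLZ2} on uncontrolled systems. No rate
is obtained in these papers. Intermediate order statistics, where $k\to\infty$ and
$k/N\to0$, are left open in both \cite{KLZ2} and \cite{BK}. It is also suggested
in \cite[Remark 2.10(ii)]{BK} that the domain of attraction hypothesis may always
hold, with the Gumbel law. Sharp rates are known for $k$ particles whose labels
are fixed in advance, by Lacker \cite{La} and, for nonlinear interactions and
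games, by Arnese and Lacker \cite{AL}. They do not apply to the $k$ largest
particles, whose labels depend on the whole system.

Our first result is that $|\eps^i|\le C/N$ everywhere and for each player, with
none of the additional hypotheses of \cite[Theorem 2.7]{BK}. Our second and main
result is that the total variation distance between the $k$ largest Nash states
and the $k$ largest Mean-Field states is at most
\[
C\sqrt{\frac kN\log\frac{eN}{k}}\quad\text{in general},\qquad
C\,\frac kN\log\frac{eN}{k}\quad\text{under the regularity assumed in \cite{BK}}.
\]
No domain of attraction is assumed, and both bounds are optimal for all
$1\le k\le N$. Thus $k=o(N)$ is exactly the range in which the interaction can
always be ignored. Our third result settles the question about the Gumbel law. The
answer is negative if $\int e^{\kappa x^2}d\mu_0<\infty$ is only required for some
$\kappa>0$, as in \cite{BK}, and positive if it holds for every $\kappa>0$. In the
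latter case we obtain unconditional limit theorems for upper and intermediate
order statistics.

The proof of the main result does not use the chaos expansions of
\cite{KLZ1,KLZ2}. Let $\Phi$ be a bounded function of the $k$ largest coordinates,
and let $u(s,\x)$ be its expectation at time $t$ for independent particles started
from $\x$ at time $s$. We show that, uniformly in $\x$,
\[
\sum_i|\partial_iu(s,\x)|\le C\sqrt{k\log(eN/k)/(t-s)} .
\]
Each Nash drift is within $O(N^{-1/2})$ of the drift in \eqref{mkv}, so It\^o's
formula gives the first rate. For the second we linearize the drift in the
measure, as in \cite{BK,AL}, and exploit a cancellation in the linear term.

\section{Assumptions and main results}
The following assumption is in force throughout.

\begin{assumption}\label{A}
\begin{enumerate}
\item $\int|x|^q\mu_0(dx)<\infty$ for some $q>2$.
\item The minimizer $\hat v$ exists, $\hat b$ is Lipschitz on
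$\R\times\mathcal P\times\R$, and $\hat f$ is Lipschitz in $y$, uniformly in $(x,m)$.
\item For each $N$, \eqref{nashpde} has a solution that is continuous on
$[0,T]\times\R^N$ and $C^{1,2}$ for $t<T$, with
$|\nabla U^{i,N}|\le K_N(1+|\x|)$ and $|U^{i,N}|\le K_N(1+|\x|^2)$ for some
$K_N<\infty$.
\item Equation \eqref{master} has a solution such that $U$, $U_t$, $U_x$, $U_m$,
$U_{xx}$, $U_{xm}=U_{mx}$, $U_{mz}$ and $U_{mm}$ are continuous, and $U_x$, $U_m$,
$U_{xx}$, $U_{xm}$ and $U_{mm}$ are bounded.
\end{enumerate}
\end{assumption}

Then $B$ is continuous and Lipschitz in $(x,m)$, so \eqref{mkv} is well posed. The
drift in \eqref{nash} has linear growth. By Girsanov's theorem, \eqref{nash} has a
weak solution, unique in law, and the laws of $X$ and
$\bar X=(\bar X^1,\dots,\bar X^N)$ are equivalent.

\begin{notation}
Constants $C$ may change from line to line. They do not depend on $N$, $k$ or
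$K_N$. Norms on $\R^n$ are Euclidean, and $\langle m,\phi\rangle=\int\phi\,dm$.
The coordinates of $\x$ in decreasing order are $x^{(1)}\ge\dots\ge x^{(N)}$, and
$\mathsf T_k(\x)=(x^{(1)},\dots,x^{(k)})$. We set
\[
d_{N,k}(t)=\sup_{A\subset\R^k\text{ Borel}}
\big|\Prob(\mathsf T_k(X_t)\in A)-\Prob(\mathsf T_k(\bar X_t)\in A)\big|,
\qquad \psi(p)=p\log(e/p).
\]
The function $\psi$ is concave and increasing on $[0,1]$. A concave nondecreasing
$\omega:[0,1]\to[0,\infty)$ is a \emph{modulus} of a random variable $\alpha$ if
$\E[\alpha^2\one_A]\le\omega(\Prob(A))$ for every event $A$, on any probability
space carrying $\alpha$. If $\rho$ is the decreasing rearrangement of $1+|X^1_0|$
on $(0,1)$, then $\omega_0(p):=\int_0^p\rho(u)^2du$ is a modulus of $1+|X^1_0|$.
\end{notation}

The next assumption is needed only for the faster rate.

\begin{assumption}\label{B}
Assumption \ref{A}(i) holds with $q>4$. There is a Borel function $K_t(x,z)$,
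Lipschitz in $z$ uniformly in $(t,x)$, such that for all $t,x,m$,
\[
\big|B(t,x,m)-B(t,x,\mu_t)-\langle m-\mu_t,K_t(x,\cdot)\rangle\big|\le C\,\W(m,\mu_t)^2.
\]
\end{assumption}

\begin{remark}
Assumption \ref{A} follows from \cite[Assumptions 2.1 and 2.2]{BK}. Assumption
\ref{B} follows when \cite[Assumption 2.4]{BK} is added. Indeed, $\hat b_{yy}$,
$\hat b_{ym}$, $\hat b_{mm}$ and $U_{xmm}$ are then bounded, and Taylor's formula
applies with
$K_t=\frac{\delta\hat b}{\delta m}+\hat b_y\frac{\delta U_x}{\delta m}$ evaluated
at $\mu_t$.
\end{remark}

Our first result compares the Nash system with the Master equation.

\begin{theorem}\label{T1}
Let $w^i(t,\x)=U^{i,N}(t,\x)-U(t,x_i,\mu_\x)$. Under Assumption \ref{A}, for all
$N$, $i$, $t$ and $\x$,
\[
|w^i(t,\x)|+|\nabla w^i(t,\x)|+|\eps^i(t,\x)|\le C/N .
\]
\end{theorem}

The bound on $w^i$ is due to \cite{CDLL,DLR1}. Summing the squares of the bounds
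on $\eps^i$ gives \cite[Theorem 2.7]{BK} without \cite[Assumption 2.5]{BK}.
Coordinatewise bounds of order $1/N$ are stated in \cite[Remark 2.8]{BK} under
that assumption. Our main result is the following.

\begin{theorem}\label{T2}
Let $t\in[0,T]$, $1\le k\le N$ and $p=k/N$. The constants below do not depend on $t$.
\begin{enumerate}
\item Under Assumption \ref{A}, $d_{N,k}(t)\le C\sqrt{\psi(p)}$.
\item Under Assumptions \ref{A} and \ref{B},
$d_{N,k}(t)\le C\big(\psi(p)+\sqrt{\psi(p)\,\omega_0(p)}\big)$. If moreover
$\int e^{\kappa x^2}\mu_0(dx)<\infty$ for some $\kappa>0$, then
\[
d_{N,k}(t)\le C\,\frac kN\log\frac{eN}{k}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under Assumption \ref{A}, let $k_N=o(N)$ and let $H_N$ be Borel maps from
$\R^{k_N}$ to a Polish space. Then $H_N(\mathsf T_{k_N}(X_t))$ converges in law if
and only if $H_N(\mathsf T_{k_N}(\bar X_t))$ does, and the limits agree.
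\end{corollary}

This is immediate from Theorem \ref{T2}(i). For fixed $k$ it gives
\cite[Theorem 2.9]{BK} without \cite[Assumption 2.4]{BK}, and shows that the
domain of attraction hypothesis there is also necessary. For $k_N\to\infty$ it
transfers to the game the i.i.d.\ limit theorems for intermediate order
statistics and for the Hill, Pickands and moment estimators
\cite[Chapters 2 and 3]{HF}, under the same conditions on $\mu_t$.

Neither rate can be improved. The following examples are of the same kind as the
Gaussian example in \cite{La} and the Lipschitz example in \cite{AL}.

\begin{example}\label{ex}
Let $\sigma=1$, $\mu_0=\delta_0$, $f=g=0$ and $b(x,m,v)=\lambda(\int y\,m(dy))$,
so that $U^{i,N}=U=0$. For each $t\in(0,T]$ there is $c>0$ such that, for all
$1\le k\le N$:
\begin{enumerate}
\item if $\lambda(y)=|y|$, then Assumption \ref{A} holds and
$d_{N,k}(t)\ge c\sqrt{\psi(k/N)}$;
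\item if $\lambda(y)=y$, then Assumptions \ref{A} and \ref{B} hold, as do those of
\cite{BK}, and $d_{N,k}(t)\ge c\,\psi(k/N)$.
\end{enumerate}
In both cases $d_{N,k_N}(t)\to0$ if and only if $k_N=o(N)$.
\end{example}

It remains to identify the limit law. Fix $t\in(0,T]$ and put
$\beta(x)=\hat b(x,\mu_0,0)-\hat b(0,\mu_0,0)$. Since $|\beta(y)|\le C|y|$, for
each $x>0$ there is a unique $\mathsf e(x)>0$ with
\begin{equation}\label{energy}
\int_0^x\frac{dy}{\sqrt{\beta(y)^2+\mathsf e(x)}}=t .
\qquad\text{We set}\quad
\pi(x)=\frac{\sqrt{\beta(x)^2+\mathsf e(x)}-\beta(x)}{\sigma^2}.
\end{equation}
For example, $\pi(x)=x/(\sigma^2t)$ when $\beta=0$. Let
$\bar F(x)=\mu_t((x,\infty))$, and let $c_y$ be the $(1-1/y)$-quantile of $\mu_t$.

\begin{theorem}\label{T3}
\begin{enumerate}
\item Suppose that Assumption \ref{A} holds and that
$\int e^{\kappa x^2}\mu_0(dx)<\infty$ for every $\kappa>0$. Then
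$-\bar F'(x)/\bar F(x)\sim\pi(x)$ as $x\to\infty$, and $\mu_t$ is in the Gumbel
domain of attraction. For fixed $k$, with $E_1,E_2,\dots$ i.i.d.\ standard
exponential variables,
\[
\Big(\pi(c_N)\big(X^{(j)}_t-c_N\big)\Big)_{j\le k}\Rightarrow
\big(-\log(E_1+\dots+E_j)\big)_{j\le k}.
\]
Whenever $k=k_N\to\infty$ and $k/N\to0$,
\[
\sqrt k\,\pi(c_{N/k})\big(X^{(k)}_t-c_{N/k}\big)\Rightarrow\mathcal N(0,1).
\]
\item Let $b=f=g=0$. For every $t>0$ and $\kappa_0>0$ there is a law $\mu_0$ with
$\int e^{\kappa_0x^2}\mu_0(dx)<\infty$ such that $\mu_t$ is in no extreme value
domain of attraction.
\end{enumerate}
\end{theorem}

The game in (ii) satisfies all the assumptions of \cite{BK}, so the scenario of
\cite[Remark 2.10(ii)]{BK} fails as stated. That remark also announces the Gumbel
property when $\mu_0$ is a point mass and the drift has a limit at $+\infty$. Part
(i) covers every compactly supported $\mu_0$, with no further condition on the
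drift.

The proofs use three lemmata. The first collects known facts, among them the
Bismut--Elworthy--Li formula \cite{EL}. We prove it by a change of measure, as in
\cite{Wa}, because our drifts are only Lipschitz.

\begin{lemma}\label{L1}
Let $\mathbf b:[0,T]\times\R^n\to\R^n$ be continuous and $L$-Lipschitz in space.
Let $d\xi_r=\mathbf b(r,\xi_r)dr+\sigma dW_r$ have transition operators $P_{s,t}$,
and let $0\le s<t\le T$. The constants below depend only on $L$, $\sigma$ and $T$.
\begin{enumerate}
\item If $\xi_s=x$, $|e|=1$ and $\Theta$ is Borel with polynomial growth, then
\[
\partial_eP_{s,t}\Theta(x)=\E[\Theta(\xi_t)S],\qquad
S=\frac1{\sigma(t-s)}\int_s^t\big(e+(t-r)\partial_e\mathbf b(r,\xi_r)\big)\cdot dW_r .
\]
In particular $|\nabla P_{s,t}\Theta|\le C(t-s)^{-1/2}(P_{s,t}\Theta^2)^{1/2}$.
\item If $n=1$ and $\phi$ is $1$-Lipschitz, then $(P_{s,t}\phi)'$ is bounded by
$C$ and is $C(t-s)^{-1/2}$-Lipschitz.
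\item If $n=1$, then for any initial law
\[
-\frac{d}{dy}\Prob(\xi_t>y)=\frac1{\sigma(t-s)}\,
\E\Big[\one_{\{\xi_t>y\}}\int_s^t\big(1-(r-s)\partial_x\mathbf b(r,\xi_r)\big)dW_r\Big].
\]
\item If $M$ is a continuous martingale with $M_0=0$ and
$\langle M\rangle_t\le c^2$, then $4c^2\psi$ is a modulus of $M_t$.
\end{enumerate}
\end{lemma}

The second lemma is the source of the dependence on $k$. Its first part is a
relative of the level-one inequality for decision trees of O'Donnell and Servedio
\cite{OS}.

\begin{lemma}\label{L2}
Let $Z_1,\dots,Z_N$ be independent, and let $\xi_i,\alpha_i,\alpha_i'$ be real
functions of $Z_i$. Suppose that each $\xi_i$ has no atoms, each $\alpha_i$ has
modulus $\omega$, and each $\alpha'_i$ has modulus $\omega'$. Let $\Phi$ be a
Borel function of $\mathsf T_k(\xi)$ with $|\Phi|\le1$, and let $p=k/N$. Then, with
a universal constant $C$:
\begin{enumerate}
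\item If $Y_i=Y_i(Z_i)$ is centered and $|Y_i|\le|\alpha_i|$, then
$|\E[\Phi\sum_iY_i]|\le C\sqrt{N\omega(p)}$.
\item Let $Y_{il}=Y_{il}(Z_i,Z_l)$ satisfy $|Y_{il}|\le|\alpha_i\alpha'_l|$,
$\E Y_{ii}=0$, and $\E[Y_{il}|Z_i]=\E[Y_{il}|Z_l]=0$ for $i\ne l$. Then
$|\E[\Phi\sum_{i,l}Y_{il}]|\le CN\sqrt{\omega(p)\omega'(p)}$.
\end{enumerate}
\end{lemma}

The third lemma controls the fluctuations of the Nash states. We write
\[
\eta_s=\mu^N_s-\mu_s,\qquad D_s=\W(\mu^N_s,\mu_s)+\frac1N,\qquad
\Delta^i_s=B(s,X^i_s,\mu^N_s)-B(s,X^i_s,\mu_s)+\eps^i(s,X_s).
\]
Thus $X^i$ has drift $B(s,X^i_s,\mu_s)+\Delta^i_s$, and Theorem \ref{T1} gives
$|\Delta^i_s|\le CD_s$.

\begin{lemma}\label{L3}
Under Assumption \ref{A}, the following hold uniformly in $s\in[0,T]$.
\begin{enumerate}
\item $\E|X^i_s|^q\le C$, and $\|D_s\|_{L^r}\le C_rN^{-1/2}$ for $2\le r<q$.
\item If $q>4$, $R\ge0$, and $\phi$ is a Borel function with $|\phi|\le1$ that
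vanishes on $(-R,R)$, then
$\|\langle\eta_s,\phi\rangle\|_{L^2}\le CN^{-1/2}(1+R)^{-q/4}$.
\end{enumerate}
\end{lemma}

\section{Proofs}
We use without further comment that, by interior parabolic regularity, the
function $P_{s,t}\Theta(x)$ of Lemma \ref{L1} is $C^{1,2}$ in $(s,x)$ for $s<t$
and solves the backward Kolmogorov equation.

\begin{proof}[Proof of Lemma \ref{L1}]
Write $\mathcal E$ for the stochastic exponential at time $t$.

(i) The process $\xi^h_r=\xi_r+he\frac{t-r}{t-s}$ starts at $x+he$ and ends at
$\xi_t$. It solves the SDE with $dW$ replaced by $dW-\theta^hdr$, where
\[
\sigma\theta^h_r=\frac{he}{t-s}+\mathbf b(r,\xi^h_r)-\mathbf b(r,\xi_r),\qquad
|\theta^h_r|\le\frac{C|h|}{t-s}.
\]
By Girsanov's theorem,
$P_{s,t}\Theta(x+he)=\E[\Theta(\xi_t)\mathcal E(\int\theta^h\cdot dW)]$. The map
$\mathbf b(r,\cdot)$ is differentiable almost everywhere and $\xi_r$ has a density
for $r>s$. Hence $\theta^h/h$ converges boundedly and almost everywhere as
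$h\to0$, and $(\mathcal E-1)/h\to S$ in $L^2$. Finally $\E S^2\le C/(t-s)$.

(ii) Suppose first that $\mathbf b$ and $\phi$ are smooth in space. Then
$v_s=(P_{s,t}\phi)'$ satisfies $|v_s|\le e^{LT}$ and
$v_s=P_{s,t}\phi'+\int_s^tP_{s,r}(v_r\,\partial_x\mathbf b(r,\cdot))\,dr$. Part (i)
gives $|v_s'|\le C(t-s)^{-1/2}$. These bounds pass to the limit under
mollification.

(iii) Argue as in (i) with $\xi^h_r=\xi_r+h\frac{(r-s)^+}{t-s}$. This gives
$\Prob(\xi_t>y+h)=\E[\one_{\{\xi_t>y\}}\mathcal E(-\int_s^t\theta^hdW)]$, where now
$\sigma\theta^h_r=\frac h{t-s}+\mathbf b(r,\xi_r)-\mathbf b(r,\xi^h_r)$.
Differentiate at $h=0$.

(iv) We have $\E e^{aM_t}\le e^{a^2c^2/2}$ for all $a$. Integrating in $a$ against
the law $\mathcal N(0,1/(2c^2))$ gives $\E e^{M_t^2/4c^2}\le\sqrt2$. By Jensen's
inequality, $\E[M_t^2/4c^2\mid A]\le\log(\sqrt2/\Prob(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
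\emph{Step 1: the equation for $w^i$.} Let $u^i(t,\x)=U(t,x_i,\mu_\x)$ and
$\mathcal L=\frac{\sigma^2}2\sum_j\partial_j^2+\sum_jB(t,x_j,\mu_\x)\partial_j$.
The chain rule gives
$\partial_ju^i=\delta_{ij}U_x+N^{-1}U_m(t,x_i,\mu_\x,x_j)$. Differentiating once
more and using \eqref{master}, as in \cite[Proposition 4.1]{DLR1},
\[
(\partial_t+\mathcal L)u^i+\hat f(x_i,\mu_\x,U_x)=r^i
:=\frac{\sigma^2}NU_{xm}(t,x_i,\mu_\x,x_i)
+\frac{\sigma^2}{2N^2}\sum_jU_{mm}(t,x_i,\mu_\x,x_j,x_j),
\]
so that $|r^i|\le C/N$. Subtracting this from \eqref{nashpde},
\begin{equation}\label{weq}
(\partial_t+\mathcal L+\eps\cdot\nabla)w^i=-G^i,\qquad w^i(T,\cdot)=0,
\end{equation}
where $G^i=\eps\cdot\nabla u^i+\hat f(x_i,\mu_\x,\partial_iU^{i,N})
-\hat f(x_i,\mu_\x,U_x)+r^i$. Put $\delta^j=|\partial_jw^j|+1/N$. Since
$|\partial_jU^{j,N}-U_x(t,x_j,\mu_\x)|\le C\delta^j$,
\begin{equation}\label{Gb}
|\eps^j|\le C\delta^j,\qquad |G^i|\le C\Big(\delta^i+\frac1N\sum_j\delta^j\Big).
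\end{equation}
We need a second bound on $\eps^j$. For fixed $(x,m,y)$, the Lipschitz function
$y'\mapsto\hat b(x,m,y')y+\hat f(x,m,y')$ is minimal at $y'=y$. Hence
$y\hat b_y+\hat f_y=0$ for almost every $y$, and so $|\hat b_y|\le C/(1+|y|)$. This
bound is square integrable, so $\hat b$ is uniformly $\frac12$-H\"older in $y$ by
the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{half}
|\eps^j|\le C\sqrt{\delta^j}.
\end{equation}

\emph{Step 2: the bound on $w^i$.} This is the argument of \cite{CDLL,DLR1}. Start
\eqref{nash} from $\x$ at time $t$; the solution has moments of all orders. For
$a>0$ let $A_i=\E\int_t^Te^{as}|\nabla w^i(s,X_s)|^2ds$, which is finite. Apply
It\^o's formula to $e^{as}w^i(s,X_s)^2$, and use \eqref{weq}, \eqref{Gb} and
$2w^iG^i\le a(w^i)^2+(G^i)^2/a$. This gives
\[
e^{at}w^i(t,\x)^2+\sigma^2A_i\le\frac Ca\Big(\max_jA_j+\frac{e^{aT}}{N^2}\Big),
\]
with $C$ independent of $a$. Taking $a=2C/\sigma^2$ yields first
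$\max_jA_j\le C/N^2$ and then $|w^i|\le C/N$.

\emph{Step 3: the bound on $\nabla w^i$.} Let
$\mathsf g=1+N\max_i|\nabla w^i|$. By \eqref{half} the vector $\eps$ satisfies
$|\eps|\le C\sqrt{\mathsf g}$. Hence \eqref{weq} and \eqref{Gb} give
$N|(\partial_t+\mathcal L)w^i|\le C\mathsf g^{3/2}$. Since
$\W(\mu_\x,\mu_{\x'})\le N^{-1/2}|\x-\x'|$, the drift of $\mathcal L$ is Lipschitz
on $\R^N$ with a constant independent of $N$. Let $\xi$ be the diffusion with
generator $\mathcal L$ started from $\x$ at time $t<T$. Duhamel's formula on
$[t,(t+h)\wedge T]$, Lemma \ref{L1}(i) and Step 2 give, for every $h>0$,
\begin{equation}\label{duh}
\mathsf g(t,\x)\le1+Ch^{-1/2}
+C\int_t^{(t+h)\wedge T}(s-t)^{-1/2}\big(\E\,\mathsf g(s,\xi_s)^3\big)^{1/2}ds .
\end{equation}
If $t+h\ge T$, the term $Ch^{-1/2}$ is not needed, because $w^i(T,\cdot)=0$.

Let $\rho_\zeta(\x)=1+\zeta|\x|$. By Assumption \ref{A}(iii),
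$M_\zeta=\sup\mathsf g/\rho_\zeta$ is finite for $\zeta>0$. Gr\"onwall's
inequality gives $\E|\xi_s|^3\le C|\x|^3+C_N$, where only $C_N$ depends on $N$.
So $\E\rho_\zeta(\xi_s)^3\le C\rho_\zeta(\x)^3$ for all $\zeta$ below a threshold
depending on $N$. For such $\zeta$, choose $(t,\x)$ with $t<T$ and
$\mathsf G:=\mathsf g(t,\x)\ge\frac12M_\zeta\rho_\zeta(\x)$. Then
$\E\,\mathsf g(s,\xi_s)^3\le C\mathsf G^3$, and \eqref{duh} becomes
\[
\mathsf G\le1+C_1h^{-1/2}+C_1h^{1/2}\mathsf G^{3/2}\qquad\text{for all }h>0,
\]
with $C_1$ independent of $N$ and $\zeta$. The choice
$h^{-1/2}=2C_1\mathsf G^{1/2}$ gives $\mathsf G\le2+4C_1^2\mathsf G^{1/2}$. Hence
$M_\zeta\le2\mathsf G\le C$. Letting $\zeta\to0$ gives $\mathsf g\le C$, and the
bound on $\eps^i$ follows from \eqref{Gb}.
\end{proof}

We turn to the two lemmata needed for Theorem \ref{T2}.

\begin{proof}[Proof of Lemma \ref{L2}]
Extend $\omega$ and $\omega'$ by constants beyond $1$. Concavity gives
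$\omega(cp)\le c\,\omega(p)$ for $c\ge1$, and likewise for $\omega'$.

Let $j^*$ be the least $j\ge1$ with $2^jk\ge N$. For $1\le j<j^*$ choose
$\theta_j$ with $\sum_i\Prob(\xi_i>\theta_j)=2^jk$, and put
$\theta_{j^*}=-\infty$. Let $\nu$ be the least $j\geq1$ such that at least $k$ of
the $\xi_i$ exceed $\theta_j$. For $j\ge2$, the event $\{\nu=j\}$ forces the
number of exceedances of $\theta_{j-1}$ to be less than half its mean. By
Chernoff's bound, $\Prob(\nu=j)\le\exp(-2^{j-4})$. The variable
$\Phi\one_{\{\nu=j\}}$ is measurable with respect to
$\mathcal G_j=\sigma(\xi_i\vee\theta_j:i\le N)$. Hence, for every square
integrable $\Sigma$,
\begin{equation}\label{levels}
|\E[\Phi\Sigma]|\le\sum_j\Prob(\nu=j)^{1/2}\big\|\E[\Sigma|\mathcal G_j]\big\|_{L^2}
\le C\max_j2^{-j}\big\|\E[\Sigma|\mathcal G_j]\big\|_{L^2}.
\end{equation}

Fix $j$. Let $\Pi_i$ be conditional expectation given $\xi_i\vee\theta_j$, acting
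on the variable $Z_i$. Put $q_i=\Prob(\xi_i>\theta_j)$. Let
$A_i=\{\xi_i>\theta_j\}$ if $q_i\le\frac12$, and let $A_i$ be the whole space
otherwise. Every centered function $Y$ of $Z_i$ satisfies
\begin{equation}\label{proj}
\E(\Pi_iY)^2\le2\,\E[Y^2\one_{A_i}].
\end{equation}
This is clear if $q_i>\frac12$. Otherwise $\Pi_iY$ equals
$-\E[Y\one_{A_i}]/(1-q_i)$ off $A_i$, so the left side is at most
$\E[Y^2\one_{A_i}](1+q_i/(1-q_i))$. Since $\Prob(A_i)\le2q_i$ and
$\sum_iq_i\le2^jk$, concavity gives
\begin{equation}\label{conc}
\sum_i\omega(\Prob(A_i))\le2^{j+1}N\omega(p),
\end{equation}
and likewise for $\omega'$.

(i) For $\Sigma=\sum_iY_i$ we have $\E[\Sigma|\mathcal G_j]=\sum_i\Pi_iY_i$, a sum
of independent centered terms. Now use \eqref{proj}, \eqref{conc} and
\eqref{levels}.

(ii) For $\Sigma=\sum_{i\ne l}Y_{il}$ we have
$\E[\Sigma|\mathcal G_j]=\sum_{i\neq l}\Pi_i\Pi_lY_{il}$, and terms with different
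pairs $\{i,l\}$ are orthogonal. Applying \eqref{proj} in each variable,
\[
\big\|\E[\Sigma|\mathcal G_j]\big\|_{L^2}^2
\le8\sum_{i\ne l}\E[\alpha_i^2\one_{A_i}]\,\E[(\alpha'_l)^2\one_{A_l}]
\le32\cdot4^jN^2\omega(p)\omega'(p).
\]
So \eqref{levels} bounds the off-diagonal terms. For the diagonal, let $\Phi^i$ be
$\Phi$ computed with $Z_i$ replaced by an independent copy. Then
$\E[\Phi^iY_{ii}]=0$. Let $p_i$ be the probability that $\xi_i$ is among the $k$
largest values, so that $\sum_ip_i=k$. We have $\Phi=\Phi^i$ unless $i$ is among
the top $k$ indices in one of the two samples, an event of probability at most
$2p_i$. Hence $|\E[\Phi Y_{ii}]|\le2\sqrt{\omega(2p_i)\omega'(2p_i)}$. By the
Cauchy--Schwarz inequality and concavity, these bounds sum to at most
$4N\sqrt{\omega(p)\omega'(p)}$.
\end{proof}

In the next two proofs, $Q_{r,s}$ denotes the transition operator of independent
particles with drift $B(\cdot,\cdot,\mu_\cdot)$. Their number is the number of
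arguments of the function on which it acts. For bounded Borel $\Theta$ on $\R^N$,
martingale convergence gives $Q_{r,s}\Theta(\bar X_r)\to\Theta(\bar X_s)$ almost
surely as $r\uparrow s$. By equivalence of the laws,
\begin{equation}\label{term}
Q_{r,s}\Theta(X_r)\to\Theta(X_s)\quad\text{almost surely as }r\uparrow s .
\end{equation}
This allows us to use It\^o's formula up to time $s$. We also put
$\chi_z=\one_{(z,\infty)}$ for $z\ge0$ and $\chi_z=-\one_{(-\infty,z]}$ for $z<0$.
Then $\chi_z$ vanishes on $(-|z|,|z|)$, and for Lipschitz $\phi$,
\begin{equation}\label{chi}
\phi(y)=\phi(0)+\int_\R\phi'(z)\chi_z(y)\,dz,\qquad
\W(m,m')=\int_\R|\langle m-m',\chi_z\rangle|\,dz .
\end{equation}

\begin{proof}[Proof of Lemma \ref{L3}]
(i) The moment bound, for $X^i$ and for $\bar X^i$, follows from
$|\eps^i|\le C$, the linear growth of $B$ and Gr\"onwall's inequality. Let
$\bar\mu^N_s$ be the empirical measure of $\bar X_s$. By \eqref{chi} and the
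Minkowski and Marcinkiewicz--Zygmund inequalities,
\[
\|\W(\bar\mu^N_s,\mu_s)\|_{L^r}
\le\frac{C_r}{\sqrt N}\int_\R\Prob(|\bar X^1_s|\ge|z|)^{1/r}dz\le\frac{C_r}{\sqrt N}.
\]
As in the usual coupling argument,
$|X^i_s-\bar X^i_s|\le C\int_0^sD_\tau d\tau$ for every $i$. Hence
$D_s\le\W(\bar\mu^N_s,\mu_s)+1/N+C\int_0^sD_\tau d\tau$, and Gr\"onwall's
inequality completes the proof.

(ii) Let $\phi_r=Q_{r,s}\phi$. By Markov's inequality and the moment bound,
$\E\,Q_{r,s}\phi^2(X^j_r)\le C(1+R)^{-q}$ for $r\le s$. Since $Q_{r,s}\phi^2\le1$,
Lemma \ref{L1}(i) gives
$\|\phi_r'(X^j_r)\|_{L^4}\le C(s-r)^{-1/2}(1+R)^{-q/4}$. By part (i) with exponent
$4$, the variables $A^j=\int_0^s\phi'_r(X^j_r)\Delta^j_r\,dr$ satisfy
\[
\|A^j\|_{L^2}\le CN^{-1/2}(1+R)^{-q/4}.
\]
It\^o's formula gives $\phi(X^j_s)-\langle\mu_s,\phi\rangle=M^j+A^j$, where
\[
M^j=\phi_0(X^j_0)-\langle\mu_0,\phi_0\rangle+\sigma\int_0^s\phi'_r(X^j_r)\,dW^j_r .
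\]
The running stochastic integral is dominated by
$2+\int_0^s|\phi_r'(X^j_r)\Delta^j_r|\,dr\in L^2$, so it is a square integrable
martingale. Thus the $M^j$ are orthogonal, and
\[
\|M^j\|_{L^2}\le\|\phi(X^j_s)\|_{L^2}+|\langle\mu_s,\phi\rangle|+\|A^j\|_{L^2}
\le C(1+R)^{-q/4}.
\]
Averaging over $j$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume $t>0$. Let $\Phi$ be a Borel function of $\mathsf T_k(\x)$ with
$|\Phi|\le1$. Put
\[
u_s=Q_{s,t}\Phi,\qquad \Lambda=N\psi(p)=k\log(eN/k)\ge1,\qquad
\lambda_s=\sqrt{\Lambda/(t-s)} .
\]

\emph{Step 1: proof of (i).} Start independent particles $\xi^i$ from $\x$ at time
$s<t$. By Lemma \ref{L1}(i), $\partial_iu_s(\x)=\E[\Phi(\xi_t)S_i]$, where $S_i$
is a stochastic integral over $[s,t]$ that depends only on particle $i$. By Lemma
\ref{L1}(iv) it has modulus $C\psi/(t-s)$. Lemma \ref{L2}(i), applied with
$Y_i=\pm S_i$ and the appropriate signs, gives
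\begin{equation}\label{l1}
\sum_i|\partial_iu_s(\x)|\le C\lambda_s\qquad\text{for all }\x .
\end{equation}
By It\^o's formula, \eqref{term} and $X_0=\bar X_0$,
\begin{equation}\label{main}
\E\Phi(X_t)-\E\Phi(\bar X_t)=\int_0^t\E\sum_i\Delta^i_s\,\partial_iu_s(X_s)\,ds .
\end{equation}
By \eqref{l1} and Lemma \ref{L3}(i), this is at most
$C\int_0^t\lambda_s\E D_s\,ds\le C\sqrt{\Lambda/N}$ in absolute value. This proves (i).

\emph{Step 2: a second order estimate.} Fix $s<t$. For $r\le s$ and bounded Borel
$a:\R\to\R$, define the function
\[
\Psi_r[a]=Q_{r,s}\Big(\sum_ia(x_i)\,\partial_iu_s\Big)\quad\text{on }\R^N .
\]
It is linear in $a$. By \eqref{l1} and the Markov property,
\begin{equation}\label{psi}
|\Psi_r[a]|\le C\lambda_s\|a\|_\infty,\qquad
\Psi_r[a](\x)=\E\Big[\Phi(\xi_t)\sum_ia(\xi^i_s)S_i\Big],
\end{equation}
where the independent particles now start from $\x$ at time $r$. Here $S_i$ is
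still an integral over $[s,t]$, so it is centered given the past at time $s$. For
$r<s$ and bounded Borel $a_1,\dots,a_N$ we claim that
\begin{equation}\label{l2}
\Big|\sum_l\partial_l\Psi_r[a_l](\x)\Big|
\le\frac{C\Lambda\,\max_l\|a_l\|_\infty}{\sqrt{(t-s)(s-r)}} .
\end{equation}
Indeed, let $S'_l$ be the weight of Lemma \ref{L1}(i) for particle $l$ on $[r,s]$.
The sum in \eqref{l2} equals $\E[\Phi(\xi_t)\sum_{i,l}Y_{il}]$ with
$Y_{il}=a_l(\xi^i_s)S_iS'_l$. These variables satisfy the centering conditions of
Lemma \ref{L2}(ii), and $S'_l$ has modulus $C\psi/(s-r)$. This gives \eqref{l2}.

\emph{Step 3: the linear term.} Suppose now that Assumption \ref{B} holds.
Subtracting a function of $(r,x)$ from $K_r(x,z)$, we may assume
$\langle\mu_r,K_r(x,\cdot)\rangle=0$. With
$\ell_r(y)=\langle\eta_r,K_r(y,\cdot)\rangle$, Theorem \ref{T1} gives
\begin{equation}\label{lin}
|\Delta^j_r-\ell_r(X^j_r)|\le C(D_r^2+1/N).
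\end{equation}
For $r\le s$, let $\mathcal K_r$ be the set of Borel functions $G(x,z)$ that are
$1$-Lipschitz in $z$ and satisfy $\langle\mu_r,G(x,\cdot)\rangle=0$ for all $x$.
They obey $|G(x,z)|\le C(1+|z|)$. Define
\[
J_r[G]=\frac1N\sum_j\Psi_r[G(\cdot,X^j_r)](X_r)
=\Psi_r\Big[\int G(\cdot,z)\,\eta_r(dz)\Big](X_r),\qquad
\gamma(r)=\sup_{G\in\mathcal K_r}|\E J_r[G]| .
\]
By \eqref{psi}, $\gamma$ is bounded on $[0,s]$. By \eqref{l1}, \eqref{lin} and
Lemma \ref{L3}(i), the integrand in \eqref{main} differs from $\E J_s[K_s]$ by at
most $C\lambda_s/N\le C\psi(p)(t-s)^{-1/2}$. It therefore suffices to prove
\begin{equation}\label{goal}
\gamma(s)\le C\delta_s,\qquad
\delta_s:=\frac{\psi(p)+\sqrt{\psi(p)\omega_0(p)}}{\sqrt{t-s}} .
\end{equation}

Fix $r\le s$ and $G\in\mathcal K_r$. For $\tau\le r$ put
\[
G_\tau(x,\cdot)=Q_{\tau,r}G(x,\cdot),\qquad
\Gamma_\tau(\x,z)=\Psi_\tau[G_\tau(\cdot,z)](\x).
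\]
By Lemma \ref{L1}(ii) and $\mu_\tau Q_{\tau,r}=\mu_r$, we have
$G_\tau\in C\mathcal K_\tau$, and $\partial_zG_\tau$ is
$C(r-\tau)^{-1/2}$-Lipschitz in $z$. Moreover $\Gamma_\tau=Q_{\tau,r}\Gamma_r$ on
$\R^{N+1}$, so $\Gamma$ solves the backward equation for $N+1$ independent
particles. Apply It\^o's formula to
$J_\tau[G_\tau]=N^{-1}\sum_j\Gamma_\tau(X_\tau,X^j_\tau)$. We obtain
\begin{equation}\label{ito}
\E J_r[G]=\E J_0[G_0]+\int_0^r\E[I_1+I_2+I_3]\,d\tau,
\end{equation}
where
\begin{align*}
I_1&=\sum_l\Delta^l_\tau\,\partial_l\Psi_\tau[a](X_\tau),
& a&=\int G_\tau(\cdot,z)\,\eta_\tau(dz),\\
I_2&=\frac{\sigma^2}N\sum_j\partial_j\Psi_\tau[a_j](X_\tau),
& a_j&=\partial_zG_\tau(\cdot,X^j_\tau),\\
I_3&=\frac1N\sum_j\Delta^j_\tau H(X^j_\tau),
& H(y)&=\Psi_\tau[\partial_zG_\tau(\cdot,y)](X_\tau).
\end{align*}
The functions $a$ and $a_j$ are held fixed when $\partial_l$ and $\partial_j$ are
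applied. The term $I_2$ comes from the covariation of the two occurrences of $X^j$.
Localization is justified by $|\Gamma_\tau(\x,z)|\le C\lambda_s(1+|z|)$ and the
bounds on $I_1,I_2,I_3$ below. The limit $\tau\uparrow r$ is justified by
\eqref{term}, the uniform Lipschitz continuity of $\Gamma_\tau$ in $z$, and
$|G_\tau-G|\le C(1+|z|)\sqrt{r-\tau}$.

\emph{Step 4: bounds on the terms in \eqref{ito}.} By \eqref{psi},
\[
\E J_0[G_0]=\frac1N\E\Big[\Phi(\bar X_t)\sum_{i,j}S_i\,G_0(\bar X^i_s,\bar X^j_0)\Big].
\]
The summands satisfy the centering conditions of Lemma \ref{L2}(ii), because $S_i$
is centered given the past at time $s$ and $\langle\mu_0,G_0(x,\cdot)\rangle=0$.
They are bounded by $C|S_i|(1+|\bar X^j_0|)$. Hence
$|\E J_0[G_0]|\le C\delta_s$.

Since $\|a\|_\infty\le CD_\tau$, $|\Delta^l_\tau|\le CD_\tau$ and
$\|a_j\|_\infty\le C$, the estimate \eqref{l2} gives
\[
\E|I_1|+\E|I_2|\le\frac{C\Lambda\,(\E D_\tau^2+1/N)}{\sqrt{(t-s)(s-\tau)}}
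\le\frac{C\delta_s}{\sqrt{r-\tau}} .
\]

By \eqref{psi}, $H$ is bounded by $C\lambda_s$ and is
$C\lambda_s(r-\tau)^{-1/2}$-Lipschitz. By \eqref{lin},
\[
I_3=\langle\mu_\tau,H\ell_\tau\rangle+\langle\eta_\tau,H\ell_\tau\rangle+I_4,\qquad
\E|I_4|\le C\lambda_s/N\le C\delta_s .
\]
The first term equals $J_\tau[G^\sharp]$, where
\[
G^\sharp(x,z)=\int\partial_zG_\tau(x,y)K_\tau(y,z)\,\mu_\tau(dy)
\]
is deterministic and belongs to $C\mathcal K_\tau$. Its expectation is therefore
at most $C\gamma(\tau)$ in absolute value. For the second term, let
$\kappa_z(y)=\partial_zK_\tau(y,z)$, which is bounded and deterministic. By
\eqref{chi}, $\ell_\tau(y)=\int\kappa_z(y)\langle\eta_\tau,\chi_z\rangle dz$.
Expanding $H$ by \eqref{chi} as well,
\[
|\langle\eta_\tau,H\ell_\tau\rangle|\le\frac{C\lambda_s}{\sqrt{r-\tau}}
\int_\R|\langle\eta_\tau,\chi_z\rangle|
\Big(|\langle\eta_\tau,\kappa_z\rangle|
+\int_\R|\langle\eta_\tau,\chi_{z'}\kappa_z\rangle|\,dz'\Big)dz .
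\]
By the Cauchy--Schwarz inequality, Lemma \ref{L3}(ii) and $q>4$, the integral has
expectation at most $C/N$. So
$\E|\langle\eta_\tau,H\ell_\tau\rangle|\le C\delta_s(r-\tau)^{-1/2}$.

Let $\gamma^*=\sup_{\tau\le s}e^{-c\tau}\gamma(\tau)$ for some $c>0$. Inserting
these bounds in \eqref{ito} gives
$\gamma(r)\le C\delta_s+C\gamma^*\int_0^re^{c\tau}d\tau$. Hence
$\gamma^*\le C\delta_s+C\gamma^*/c$, with $C$ independent of $c$. Choosing $c=2C$
proves \eqref{goal}, and with it the first bound in (ii). If $\mu_0$ is
sub-Gaussian, Jensen's inequality gives $\omega_0\le C\psi$ as in Lemma
\ref{L1}(iv), and the second bound follows.
\end{proof}

\begin{proof}[Proof of the claims in Example \ref{ex}]
The assumptions are immediate. The mean of $\mu_t$ solves $\dot m=\lambda(m)$ with
$m_0=0$, so $\bar X=W$. Let $Z=N^{-1/2}\sum_iW^i$ and $R=N^{-1/2}\sum_iX^i$. Then
$Z$ is a Brownian motion and $dR=\lambda(R)dt+dZ$, so the law of $(R,Z)$ does not
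depend on $N$. With $\mathbf 1=(1,\dots,1)$,
\[
W_t=W^\perp+N^{-1/2}Z_t\mathbf 1,\qquad X_t=W^\perp+N^{-1/2}R_t\mathbf 1,
\]
where $W^\perp$ is independent of $(R,Z)$.

Let $A(\x)=k^{-1}\sum_{j\le k}x^{(j)}$, so that $A(\x+c\mathbf 1)=A(\x)+c$.
Talagrand's inequality \cite{Ta}, in its Gaussian form \cite[Theorem 5.1]{Ch},
states that under the standard Gaussian measure on $\R^N$,
\[
\Var A\le C\sum_i\frac{\|\partial_iA\|_2^2}{1+\log(\|\partial_iA\|_2/\|\partial_iA\|_1)} .
\]
Here $\partial_iA$ is $1/k$ times the indicator of an event of probability
$p=k/N$. Hence $\Var A(W^\perp)\le\Var A(W_t)\le Ct/\Lambda$, with
$\Lambda=N\psi(p)$. Take $\theta=c_1\sqrt\Lambda$, where $c_1\in(0,1]$ is small
and depends only on $t$. Then
$|\E e^{\mathrm i\theta A(W^\perp)}|\ge1-\frac12\theta^2\Var A(W^\perp)\ge\frac12$.
With $u=\theta/\sqrt N=c_1\sqrt{\psi(p)}\le c_1$,
\[
2d_{N,k}(t)\ge\big|\E e^{\mathrm i\theta A(X_t)}-\E e^{\mathrm i\theta A(W_t)}\big|
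\ge\tfrac12\big|\E e^{\mathrm iuR_t}-e^{-u^2t/2}\big| .
\]
If $\lambda(y)=|y|$, then $\E R_t=\int_0^t\E|R_s|ds>0$. The imaginary part
satisfies $\E\sin(uR_t)\ge u\E R_t-\frac12u^2\E R_t^2\ge cu$ when $c_1$ is small.
If $\lambda(y)=y$, then $R_t$ is a centered Gaussian variable with variance
$(e^{2t}-1)/2>t$, and the last difference is at least $cu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) We drop the index from $\bar X^1$ and $W^1$. Since $U_x$ is bounded, $\hat b$
is Lipschitz and $\sup_s\W(\mu_s,\mu_0)<\infty$,
\begin{equation}\label{auto}
|B(s,x,\mu_s)-\beta(x)|\le C .
\end{equation}
Thus the drift is a bounded perturbation of a function that does not depend on
time. By Lemma \ref{L1}(iii), $\bar F$ is differentiable with bounded derivative.
Let $h=-\bar F'/\bar F$.

Take $x_n\to\infty$ and put $\beta_n(y)=\beta(x_ny)/x_n$. These functions are
uniformly Lipschitz and vanish at $0$. After passing to a subsequence, they
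converge locally uniformly to a Lipschitz function $\beta_\infty$. Define
$\mathsf e_\infty>0$ and $v$ by
\[
v=\sqrt{\beta_\infty^2+\mathsf e_\infty},\qquad \int_0^1\frac{dy}{v(y)}=t .
\]
The integral in \eqref{energy} is strictly decreasing in $\mathsf e$, so rescaling
gives $\mathsf e(x_n)/x_n^2\to\mathsf e_\infty$. Therefore
$\pi(x_n)/x_n\to\pi_\infty:=(v(1)-\beta_\infty(1))/\sigma^2>0$. We will show that
\begin{equation}\label{haz}
h(x_n)/x_n\to\pi_\infty .
\end{equation}

\emph{Step 1: a unique most likely path.} For continuous $w$ on $[0,t]$ with
$w_0=0$, let $\gamma=\mathcal S(w)$ solve
$\gamma_s=\int_0^s\beta_\infty(\gamma_r)dr+w_s$. Let
$I(w)=\frac12\int_0^t\dot w_s^2ds$ be the Schilder rate function. We calibrate
with $v$, as in the Maupertuis principle. The identity
$(\dot\gamma-\beta_\infty)^2=(\dot\gamma-v)^2+2\dot\gamma(v-\beta_\infty)-\mathsf e_\infty$
gives
\[
I(w)=\frac12\int_0^t(\dot\gamma_s-v(\gamma_s))^2ds
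+\int_0^{\gamma_t}(v-\beta_\infty)(y)\,dy-\frac{\mathsf e_\infty t}2 .
\]
The solution of $\dot\gamma^*=v(\gamma^*)$ with $\gamma^*_0=0$ has $\gamma^*_t=1$,
and $v-\beta_\infty>0$. Hence $I$ has exactly one minimizer $w^*$ on
$\{\mathcal S(w)_t\ge1\}$, given by $\dot w^*=(v-\beta_\infty)(\gamma^*)$. In
particular $\dot w^*$ is continuous and $\dot w^*_t=\sigma^2\pi_\infty$. The paths
$(1+\delta)\gamma^*$ show that the infimum over $\{\mathcal S(w)_t>1\}$ is also
$I(w^*)$.

\emph{Step 2: conditioning on the tail.} Let $w^n=\sigma W/x_n$. By \eqref{auto}
and Gr\"onwall's inequality, in the supremum norm on $[0,t]$,
\[
\|\bar X/x_n-\mathcal S(w^n)\|\le C\Big(\frac{1+|\bar X_0|}{x_n}
+\sup_{|y|\le C\|w^n\|}|\beta_n(y)-\beta_\infty(y)|\Big).
\]
Fix $\delta,M>0$. For large $n$, the right side can exceed $\delta$ only if
$|\bar X_0|>c\delta x_n$ or $\|w^n\|>M$. Since $\mu_0$ has all square-exponential
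moments and $M$ is arbitrary,
\[
x_n^{-2}\log\Prob(\|\bar X/x_n-\mathcal S(w^n)\|>\delta)\to-\infty .
\]
We apply Schilder's theorem, the contraction principle and the invariance of large
deviation principles under exponential equivalence
\cite[Theorems 5.2.3, 4.2.1 and 4.2.13]{DZ}. The pair $(w^n,\bar X_t/x_n)$ then
satisfies a large deviation principle with speed $x_n^2/\sigma^2$. Its good rate
function is $I(w)$ at points $(w,\mathcal S(w)_t)$, and infinite elsewhere. Let
$A_n=\{\bar X_t>x_n\}$. By Step 1,
\begin{equation}\label{gibbs}
\log(e/\Prob(A_n))\le Cx_n^2,\qquad
\Prob(\|w^n-w^*\|\geq\delta\mid A_n)\to0\quad\text{for all }\delta>0 .
\end{equation}

\emph{Step 3: the hazard rate.} For $0<\delta<t$, Lemma \ref{L1}(iii) with
$s=t-\delta$ gives
\[
\frac{h(x_n)}{x_n}=\frac{\E[w^n_t-w^n_{t-\delta}\mid A_n]}{\sigma^2\delta}
+\frac{\E[M^\delta\mid A_n]}{x_n},
\]
where $M^\delta$ is a stochastic integral with quadratic variation at most
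$C\delta$. By Lemma \ref{L1}(iv) and the first bound in \eqref{gibbs}, the last
term is at most $C\sqrt\delta$ in absolute value. For the same reason,
$\E[(w^n_t-w^n_{t-\delta})^2\mid A_n]$ is bounded in $n$. By the second part of
\eqref{gibbs}, the first term therefore converges to
$(w^*_t-w^*_{t-\delta})/(\sigma^2\delta)$. Letting $\delta\to0$ proves \eqref{haz}.

If $x'_n/x_n\to1$, then $\beta(x_n'\,\cdot)/x_n'$ has the same limit
$\beta_\infty$, so also $h(x'_n)/x'_n\to\pi_\infty$. Every sequence tending to
infinity has a subsequence to which this argument applies. We conclude that, as
$x\to\infty$,
\[
h(x)\sim\pi(x),\qquad h(x)\asymp x,\qquad
h(x')/h(x)\to1\ \text{ whenever }x'/x\to1 .
\]

\emph{Step 4: the limit laws.} Let $R=-\log\bar F$, so that $R'=h$ and
$R(c_y)=\log y$. By Step 3,
\begin{equation}\label{inv}
R^{-1}(R(x)+u)-x=\frac{u\,(1+o(1))}{\pi(x)}\qquad\text{as }x\to\infty,
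\end{equation}
uniformly for bounded $u$. The variables $R(\bar X^i_t)$ are i.i.d.\ standard
exponentials. For fixed $k$ it follows that
$(R(\bar X^{(j)}_t)-\log N)_{j\le k}\Rightarrow(-\log(E_1+\dots+E_j))_{j\le k}$.
By R\'enyi's representation, $R(\bar X^{(k)}_t)$ has the law of
$\sum_{l=k}^NE_l/l$. If $k\to\infty$ and $k/N\to0$, Lyapunov's theorem gives
$\sqrt k\,(R(\bar X^{(k)}_t)-\log(N/k))\Rightarrow\mathcal N(0,1)$. By
\eqref{inv}, both limits in the theorem hold for $\bar X$. By Corollary \ref{cor}
they hold for $X$.

(ii) Here $X^i_t=X^i_0+\sigma W^i_t$, and by scaling we may assume $\sigma^2t=1$.
Fix $\kappa>\max(\kappa_0,\frac12)$. Let $x_n=n!$ and
$\mu_0=\sum_{n\ge1}p_n\delta_{x_n}$, with $p_n$ proportional to
$e^{-\kappa x_n^2}$. Then $\int e^{\kappa_0x^2}d\mu_0<\infty$. With
$\bar{\mathsf N}$ the standard normal tail function, write
\[
\bar F(y)=\sum_{j<n}p_j\bar{\mathsf N}(y-x_j)+p_n\bar{\mathsf N}(y-x_n)
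+\sum_{j>n}p_j\bar{\mathsf N}(y-x_j)=:F^1_n(y)+F^2_n(y)+F^3_n(y).
\]
For fixed $c>1$, since $x_{n-1}/x_n\to0$,
\[
\frac{\log F^1_n(cx_n)}{x_n^2}\to-\frac{c^2}2,\qquad
\frac{\log F^2_n(cx_n)}{x_n^2}\to-\kappa-\frac{(c-1)^2}2,\qquad
\frac{\log\sup F^3_n}{x_n^2}\to-\infty .
\]
The difference of the first two limits is $c_*-c$, where $c_*=\kappa+\frac12>1$.
By the intermediate value theorem there are $y_n$ with $y_n/x_n\to c_*$ and
$F^1_n(y_n)=F^2_n(y_n)$. From $\bar{\mathsf N}(y)\sim e^{-y^2/2}/(y\sqrt{2\pi})$
we obtain, for every $u\ge0$,
\begin{equation}\label{mix}
\frac{\bar F(y_n+u/x_n)}{\bar F(y_n)}\to\frac12e^{-c_*u}+\frac12e^{-(c_*-1)u}.
\end{equation}
Suppose that $\mu_t$ were in the domain of attraction with index $\gamma$. By
\cite[Theorem 1.1.6]{HF} there would be a positive function $a$ with
$\bar F(y+ua(y))/\bar F(y)\to(1+\gamma u)^{-1/\gamma}$ as $y\to\infty$, the limit
being $e^{-u}$ when $\gamma=0$. By convergence of types, the right side of
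\eqref{mix} would be a rescaling of this function. But that right side is positive
and decays exponentially, which excludes $\gamma\ne0$. It is not a single
exponential, which excludes $\gamma=0$.
\end{proof}

\section{Discussion of systems outside Assumption \ref{A}}
The proof of Theorem \ref{T2} uses the game only through the Lipschitz continuity
of $B$ and the bound $|\eps^i|\le C/N$. Taking $\eps=0$, it applies to every
uncontrolled system $dX^i_t=B(t,X^i_t,\mu^N_t)dt+\sigma dW^i_t$ with $B$
continuous and Lipschitz in $(x,m)$, under the same conditions on $\mu_0$. For
such systems it answers the question on intermediate order statistics raised in
\cite[Section 3.4]{KLZ2}. The path-dependent coefficients allowed in \cite{KLZ2}
are not covered.

Suppose next that $B$ is of this kind but only \eqref{dlr} is known. As explained
in \cite[Remark 2.3]{BK}, this is the situation for certain Hamiltonians of
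quadratic growth and for the systemic risk model of \cite{CFS}. By Girsanov's
theorem and Pinsker's inequality, the law of the Nash states is then within
$CN^{-1/2}$ in total variation of the law of the system with $\eps=0$. Since
$\psi(k/N)\ge1/N$, Theorem \ref{T2}(i) and Corollary \ref{cor} remain true as
stated. Theorem \ref{T2}(ii) holds with an additional term $CN^{-1/2}$.

A volatility $\sigma(X^i_t)$ is treated in \cite[Section 4]{BK} by the change of
variable $x\mapsto\int_0^xdz/\sigma(z)$. An increasing bijection commutes with
taking order statistics and preserves total variation distances. Hence
Theorem \ref{T2} holds for the original game whenever the transformed game
satisfies its assumptions, with $\omega_0$ computed for the transformed initial law.

Our results concern a single time $t$ and games without common noise. We have not
treated the order statistics as processes in time. For a Gaussian initial law and
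a general Lipschitz $\beta$, Theorem \ref{T3} does not decide whether $\mu_t$ is
in the Gumbel domain of attraction. By Corollary \ref{cor}, this is now a question
about the one-dimensional diffusion \eqref{mkv} alone.

\end{document}
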